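\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={33pc,605pt},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\bom}{\bar\omega}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\md}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

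\title[Harnack inequalities from the killed heat kernel]{Harnack inequalities for degenerate weights\\ from the killed heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the elliptic and parabolic Harnack inequalities of Andres, Deuschel and Slowik for graphs with degenerate weights. It uses three differential inequalities for the heat kernel killed outside a single ball, and needs neither Moser's nor De Giorgi's iteration. The local limit theorem for ergodic random conductances follows under the same moment condition as in their work.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L=\nabla\cdot a\nabla$ be an operator on $\bbR^d$ with symmetric, measurable and uniformly elliptic coefficients. Moser \cite{Mo61,Mo64} showed that positive solutions of $Lu=0$ and of $\partial_tu=Lu$ satisfy the elliptic and the parabolic Harnack inequality (EHI and PHI), with constants that depend on $a$ only through its ellipticity bounds. His proof iterates $L^p$-estimates for powers of $u$. Fabes and Stroock \cite{FS86} later found a second route to the PHI, through bounds on the fundamental solution obtained by the ideas of Nash \cite{Na58}.

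When ellipticity is weakened to integrability of $a$ and $a^{-1}$, as in Trudinger's work \cite{Tr71}, the usual tool is iteration. We show that on graphs the second route remains open under such a hypothesis, and that it leads to a much shorter proof.

\subsection{The model}
We work in the setting of \cite{ADS16}. Let $G=(V,E)$ be an infinite, connected, locally finite graph with graph distance $\dist$ and balls $B(x,r)=\{y:\dist(x,y)\le r\}$. For $S\subset U\subset V$ let $\partial_US$ be the set of vertices of $S$ that have a neighbour in $U\setminus S$, and put $\partial S=\partial_VS$. Cardinality is denoted by $|\cdot|$, and for finite $U$ we write
\[
 \|f\|_{s,U}=\Big(\frac1{|U|}\sum_{x\in U}|f(x)|^s\Big)^{1/s}.
\]

\begin{assumption}\label{ass:graph}
There are $d\ge2$ and $C_{\rm reg},C_{\rm riso}\in(0,\infty)$ such that every ball $U=B(x,r)$ with $r\ge1$ satisfies
\begin{enumerate}[(i)]
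\item $C_{\rm reg}^{-1}r^d\le|U|\le C_{\rm reg}r^d$;
\item $|\partial_US|\ge C_{\rm riso}|S|/r$ whenever $S\subset U$ and $|S|<|U|/2$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:Zd}
This holds for $\bbZ^d$. For (ii), join $x,y\in U=B(0,r)$ by changing one coordinate at a time, starting with those for which $|y_i|\le|x_i|$. These paths stay in $U$, and each edge lies on at most $Cr^{d+1}$ of them. Hence $|S|\,|U\setminus S|\le Cr^{d+1}|\partial_US|$.
\end{remark}

Each edge $\{x,y\}$ carries a conductance $\om(x,y)=\om(y,x)\in(0,\infty)$. Set
\[
 \mu(x)=\sum_{y\sim x}\om(x,y),\qquad \nu(x)=\sum_{y\sim x}\frac1{\om(x,y)}.
\]
The \emph{constant speed random walk} $Y$, with law $\mathrm P^\om_x$ when started at $x$, has generator
\[
 \cL f(x)=\frac1{\mu(x)}\sum_{y\sim x}\om(x,y)\big(f(y)-f(x)\big).
\]
A function $u$ is \emph{harmonic} on $U$ if $\cL u=0$ on $U$. It is \emph{caloric} on $I\times U$ if it is absolutely continuous in time there and solves $\partial_tu=\cL u$. Both notions involve the values of $u$ at the neighbours of $U$, and the hypothesis $u\ge0$ refers to these values as well.

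\subsection{Harnack inequalities on graphs}
For conductances bounded away from zero and infinity, the EHI and the PHI are due to Delmotte \cite{De97,De99}. Andres, Deuschel and Slowik \cite{ADS16} replaced the pointwise bounds by averaged ones. Fix
\begin{equation}\label{eq:pq}
 p,q\in(1,\infty)\qquad\text{with}\qquad \frac1p+\frac1q<\frac2d,
\end{equation}
and put
\[
 \La(x_0,n)=\|\mu\|_{p,B(x_0,n)}\,\|\nu\|_{q,B(x_0,n)}.
\]
Since $\mu\nu\ge1$, the Cauchy--Schwarz inequality gives $\La(x_0,n)\ge1$. In the next two theorems $\kappa$ depends only on $d,p,q$, and $C$ depends only on these and on the constants in Assumption~\ref{ass:graph}.

\begin{theorem}[Elliptic Harnack inequality]\label{thm:EHI}
Let $x_0\in V$ and $n\ge1$. If $u\ge0$ is harmonic on $B(x_0,n)$, then
\[
 \max_{B(x_0,n/2)}u\;\le\;\exp\big(C\La(x_0,n)^\kappa\big)\min_{B(x_0,n/2)}u .
\]
\end{theorem}

\begin{theorem}[Parabolic Harnack inequality]\label{thm:PHI}
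Let $x_0\in V$, $t_0\ge0$ and $n\ge1$. If $u\ge0$ is caloric on $[t_0,t_0+n^2]\times B(x_0,n)$, then
\[
 \max_{Q_-}u\;\le\;\exp\big(C\La(x_0,n)^\kappa\big)\min_{Q_+}u,
\]
where
\begin{align*}
 Q_-&=\big[t_0+\tfrac14n^2,\,t_0+\tfrac12n^2\big]\times B(x_0,n/2),\\
 Q_+&=\big[t_0+\tfrac34n^2,\,t_0+n^2\big]\times B(x_0,n/2).
\end{align*}
\end{theorem}

These statements contain \cite[Theorems~1.3 and~1.4]{ADS16}, including the explicit form of the constants. The parabolic constant in \cite{ADS16} has $M(1\vee\|\mu\|_{p,B(x_0,n)})(1\vee\|\nu\|_{q,B(x_0,n)})$ in place of $\La(x_0,n)$, for a certain $M\ge1$, and this product is at least $\La(x_0,n)$.

Later work has kept the iteration. Chiarini and Deuschel \cite{CD15} used Moser's scheme for the PHI for diffusions. Andres, Chiarini and Slowik \cite{ACS21} and Andres and Taylor \cite{AT21} shortened the way to the local limit theorem with De Giorgi's scheme, by proving an oscillation inequality instead of the full PHI. Bella and Sch\"affner \cite{BS22} used Moser's scheme to obtain oscillation decay for the variable speed walk under a weaker moment condition. The recent elliptic Harnack inequalities under coarse-grained ellipticity \cite{AADKM26,AAKT26} also rest on Moser's iteration and Bombieri's lemma. These papers cover settings that we do not treat.

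\subsection{The method}
The proof in \cite{ADS16} runs Moser's iteration for positive, negative and small positive powers of $u$, with a separate argument whenever the cut-off scale falls below the lattice spacing. The resulting estimates are joined by the lemma of Bombieri and Giusti \cite{BG72}, for which a weighted Poincar\'e inequality is needed. We use none of these tools.

Our starting point is the following. With degenerate weights, the global Nash inequality of dimension $d$ is not available, as noted in \cite{ADS16b}. On one fixed ball, however, a Nash inequality does hold, with the larger dimension $2\ga$, where
\begin{equation}\label{eq:gamma}
 \ga=\frac{1-1/p}{2/d-1/p-1/q}>1 .
\end{equation}
The wrong dimension spoils the kernel bounds at times much smaller than $n^2$. The PHI needs only polynomial bounds at those times, so this does no harm. Let $g$ be the heat kernel killed outside $B(x_0,n)$. There are three steps.

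\begin{enumerate}[(1)]
\item \emph{Upper bounds.} Nash's argument bounds the $L^2$-norm of $g_t(x,\cdot)$. A second differential inequality bounds its $L^2$-norm with a polynomial weight. The weighted inequality is that of Mourrat and Otto \cite[Section~3]{MO16}, who follow Gloria, Neukamm and Otto \cite{GNO15}. We pass to pointwise bounds as in Grigor'yan \cite{Gr97}.

\item \emph{Lower bound.} For short times, $g_t(x,\cdot)$ and $g_t(y,\cdot)$ keep half of their mass in an inner ball. If $\delta=g_T(x,y)$ is small, then $g_t(y,\cdot)$ must be of order $\delta$ or less on a sizeable part of that ball. By isoperimetry, $\log(1+g_t(y,\cdot)/\delta)$ then has energy at least of order $\log^2(1/\delta)$. But its time-integrated energy is at most of order $\log(1/\delta)$, so $\delta$ cannot be too small. This combines the logarithmic estimate of Nash and Moser with the level set argument of De Giorgi \cite{DG57}.

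\item \emph{Balayage.} A non-negative caloric function is a superposition of killed kernels, so (1) and (2) give the PHI. We take this step from Barlow and Hambly \cite[Section~3]{BH09}, who follow \cite{BBCK09}; see also \cite{De99}.
\end{enumerate}

The closest earlier argument is thus that of \cite{BH09}. There the kernel bounds come from Gaussian estimates, which require control of the environment on many smaller balls. Our contribution is to obtain them directly from the single number $\La(x_0,n)$, in particular through step~(2). The proof of Theorems~\ref{thm:EHI} and~\ref{thm:PHI} starts from Assumption~\ref{ass:graph} and quotes no result from the literature.

\subsection{Local limit theorem for the random conductance model}
Now let $G$ be the lattice $\bbZ^d$, $d\ge2$, and let $\om$ be random, with law $\mathbb P$ and expectation $\mathbb E$.

\begin{assumption}\label{ass:env}
The law $\mathbb P$ is stationary and ergodic under the translations of $\bbZ^d$. There are $p,q\in(1,\infty]$ with $1/p+1/q<2/d$ such that $\om(e)\in L^p(\mathbb P)$ and $\om(e)^{-1}\in L^q(\mathbb P)$ for every edge $e$.
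\end{assumption}

As in \cite{ADS16}, the probabilistic input is the quenched invariance principle.

\begin{theorem}[{\cite[Theorem~1.3 and Remark~1.5]{ADS15}}]\label{thm:ip}
Under Assumption~\ref{ass:env}, for $\mathbb P$-a.e.\ $\om$ the process $(Y_{n^2t}/n)_{t\ge0}$ converges in law under $\mathrm P_0^\om$ to a Brownian motion with a deterministic, non-degenerate covariance matrix.
\end{theorem}

Let $k_t$ be the density of this Brownian motion at time $t$, and put $q_t^\om(x,y)=\mathrm P^\om_x[Y_t=y]/\mu(y)$ and $a=1/\mathbb E[\mu(0)]$. We recover \cite[Theorem~1.11]{ADS16}.

\begin{theorem}[Quenched local limit theorem]\label{thm:llt}
Under Assumption~\ref{ass:env}, $\mathbb P$-a.s., for all $R>0$ and $0<T_1<T_2$,
\[
 \lim_{n\to\infty}\;\sup_{|x|\le R}\;\sup_{t\in[T_1,T_2]}
 \big|n^dq^\om_{n^2t}(0,\lfloor nx\rfloor)-a\,k_t(x)\big|=0 .
\]
\end{theorem}

Section~\ref{sec:nash} fixes the notation and derives the Nash inequality. The kernel bounds are proved in Section~\ref{sec:kernel}, the Harnack inequalities in Section~\ref{sec:harnack}, and the local limit theorem in Section~\ref{sec:llt}.

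The letters $c$ and $C$ stand for positive constants that depend only on $d,p,q,C_{\rm reg},C_{\rm riso}$. Their values vary from line to line.

\section{Isoperimetric and Nash inequalities}\label{sec:nash}

\subsection{Setup and preliminaries}
Until the end of Section~\ref{sec:harnack} we fix $B=B(x_0,n)$ and write $\La=\La(x_0,n)$ and $p_*=p/(p-1)$. Multiplying $\om$ by a constant changes neither $\cL$ nor $\La$, so we may assume
\[
 \|\mu\|_{p,B}=1,\qquad \|\nu\|_{q,B}=\La .
\]
We rescale the measure, the conductances and the generator by
\[
 m=\frac{\mu}{|B|},\qquad \bom=\frac{n^2\om}{|B|},\qquad A=n^2\cL,
 \qquad\text{so that}\qquad \sum_{y\sim x}\bom(x,y)=n^2m(x).
\]
The symbols $\ip{\cdot}{\cdot}$ and $\|\cdot\|_s$ refer to $L^s(m)$, and $\|\cdot\|_{\ell^s}$ refers to counting measure. By H\"older's inequality and $1/\mu\le\nu$,
\begin{equation}\label{eq:measures}
 \frac1\La\Big(\frac{|S|}{|B|}\Big)^2\le m(S)\le\Big(\frac{|S|}{|B|}\Big)^{1/p_*}\le1
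 \qquad\text{for }S\subset B .
\end{equation}

Orient the edges arbitrarily and let $\nabla f(e)=f(e^+)-f(e^-)$. Put
\[
 \cE(f,h)=\sum_{e\in E}\bom(e)\nabla f(e)\nabla h(e),\qquad \cE(f)=\cE(f,f),
\]
and let $\cE_F(f)$ be the part of the last sum with $e\in F$. If $f$ vanishes outside $B$, then $\cE(f,h)=-\ip{f}{Ah}$. Expanding both sides on each edge gives the identity
\begin{equation}\label{eq:identity}
 -\cE(\varphi^2f,f)=\sum_{e\in E}\bom(e)f(e^+)f(e^-)\big(\nabla\varphi(e)\big)^2-\cE(\varphi f),
\end{equation}
whenever $\varphi f$ has finite support. It is the only substitute for the chain rule that the kernel estimates need. If every edge of $F$ meets $B$ and $1\le\alpha\le2q/(q+1)$, then $1\le\alpha/(2-\alpha)\le q$, and H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \Big(\frac1{|B|}\sum_{e\in F}|\nabla f(e)|^\alpha\Big)^{2/\alpha}
 \le\|\nu\|_{\frac{\alpha}{2-\alpha},B}\,\frac{\cE_F(f)}{n^2}\le\frac{\La}{n^2}\,\cE_F(f).
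\end{equation}

We use the five balls
\[
 B_j=B\big(x_0,(4+j)n/8\big),\qquad 0\le j\le4,
\]
so that $B_0=B(x_0,n/2)$ and $B_4=B$. Each has at least $c|B|$ vertices. For $j\le3$ the function $\eta_j=1\wedge(5+j-8\dist(x_0,\cdot)/n)_+$ equals $1$ on $B_j$ and vanishes outside $B_{j+1}$. Since $|\nabla\eta_j|\le8/n$ and $m(B)\le1$,
\begin{equation}\label{eq:cutoff}
 \cE(\eta_j)\le64 .
\end{equation}

\subsection{Isoperimetry}
For $S\subset U$ let $N_U(S)$ be the number of edges between $S$ and $U\setminus S$. Degrees are at most $C_{\rm reg}$, by Assumption~\ref{ass:graph}(i) with $r=1$. The following lemma is standard; compare \cite{CS93} for the averaging in part (ii).

\begin{lemma}\label{lem:iso}
\begin{enumerate}[(i)]
\item If $S\subset U=B(x,r)$ with $r>0$, then
\[
 \min\{|S|,|U\setminus S|\}\le Cr\,N_U(S).
\]
\item If $S\subset V$ is finite, then $|S|^{1-1/d}\le C\,N_V(S)$.
\end{enumerate}
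\end{lemma}

\begin{proof}
(i) We may assume $1\le|S|\le|U|/2$. Then $r\ge1$, and $N_U(S)\ge1$ because $U$ is connected. Apply Assumption~\ref{ass:graph}(ii) to $S$ with one vertex removed. This gives $|S|-1\le Cr(N_U(S)+C_{\rm reg})$, and the claim follows.

(ii) Let $S\ne\emptyset$ and $r=(2C_{\rm reg}|S|)^{1/d}$. Every ball $U=B(x,r)$ has at least $2|S|$ vertices, so $|S\cap U|\le Cr\,N_U(S\cap U)$ by (i). Sum over $x\in V$. Each vertex lies in at least $cr^d$ of these balls and each edge in at most $Cr^d$. Thus $|S|\le Cr\,N_V(S)$.
\end{proof}

\subsection{The Nash inequality on a ball}

\begin{prop}\label{prop:nash}
If $f$ vanishes outside $B$, then
\[
 \|f\|_2^{2+2/\ga}\le C\La\,\cE(f)\,\|f\|_1^{2/\ga}.
\]
\end{prop}

\begin{proof}
We may assume $f\ge0$. Minkowski's inequality and Lemma~\ref{lem:iso}(ii) give
\[
 \|f\|_{\ell^{d/(d-1)}}\le\int_0^\infty|\{f>\lambda\}|^{1-1/d}\,\md\lambda
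 \le C\int_0^\infty N_V(\{f>\lambda\})\,\md\lambda=C\|\nabla f\|_{\ell^1}.
\]
Let $\alpha=2q/(q+1)$ and $\beta=d\alpha/(d-\alpha)$, and apply this to $f^b$ with $b=\beta(d-1)/d>1$. Since degrees are bounded and $(b-1)\alpha/(\alpha-1)=\beta$, H\"older's inequality yields
\[
 \|f\|_{\ell^\beta}^b\le C\|f\|_{\ell^\beta}^{b-1}\|\nabla f\|_{\ell^\alpha}.
\]
Put $r=\beta/p_*$. Using $\|\mu\|_{p,B}=1$, then $|B|^{1/\alpha-1/\beta}=|B|^{1/d}\le Cn$, and then \eqref{eq:holder}, we get
\[
 \|f\|_r^2\le\|f\|_{\beta,B}^2
 \le Cn^2\Big(\frac1{|B|}\sum_{e\in E}|\nabla f(e)|^\alpha\Big)^{2/\alpha}\le C\La\,\cE(f).
\]
As $2/\beta=1+1/q-2/d$, we have $1-2/r=1/\ga$. In particular $r>2$, which is where \eqref{eq:pq} enters. Interpolation gives $\|f\|_2^{2+2/\ga}\le\|f\|_r^2\|f\|_1^{2/\ga}$.
\end{proof}

\section{The killed heat kernel}\label{sec:kernel}

Let $A_B$ be the restriction of the matrix $A$ to $B\times B$. Put $P_t=\exp(tA_B)$, and define $g_t$ by $P_tf(x)=\ip{g_t(x,\cdot)}{f}$, with $g_t=0$ outside $B\times B$. The matrix $A_B$ is symmetric in $L^2(m)$ and irreducible, with non-negative off-diagonal entries and non-positive row sums. Hence $g_t$ is symmetric, it is positive on $B\times B$ for $t>0$, and
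\[
 \|g_t(x,\cdot)\|_1\le1,\qquad g_{s+t}(x,y)=\ip{g_s(x,\cdot)}{g_t(y,\cdot)} .
\]
Moreover $\partial_tg_t(x,\cdot)=Ag_t(x,\cdot)$ on $B$. For any $v$ that vanishes outside $B$, variation of constants gives
\begin{equation}\label{eq:duhamel}
 v_t=P_tv_0+\int_0^tP_{t-s}(\partial_sv_s-Av_s)\,\md s\qquad\text{on }B .
\end{equation}

\subsection{Upper bounds}
Write $\rho(x,y)=(1+\dist(x,y))/n$.

\begin{prop}\label{prop:upper}
For $x,y\in B$ and $t>0$,
\[
 g_t(x,y)\le C\La^\ga\min\big\{t^{-\ga},\rho(x,y)^{-2\ga}\big\}.
\]
\end{prop}

\begin{proof}
Fix $x$ and put $v_t=g_t(x,\cdot)$, $\psi=\rho(x,\cdot)^{2\ga}$ and $\tau=t+n^{-2}$. We estimate
\[
 \Phi_x(t)=\|v_t\|_2^2\qquad\text{and}\qquad\Psi_x(t)=\|\psi v_t\|_2^2 .
\]

By Proposition~\ref{prop:nash}, $\Phi_x^{1+1/\ga}\le C\La\,\cE(v_t)$. Since $\Phi_x'=-2\cE(v_t)$, this gives $(\Phi_x^{-1/\ga})'\ge c/\La$. Since $\cE(v_0)=n^2\Phi_x(0)$, it also gives $\Phi_x(0)^{-1/\ga}\ge cn^{-2}/\La$. Therefore
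\begin{equation}\label{eq:Phi}
 \Phi_x(t)\le C(\La/\tau)^\ga .
\end{equation}

For $z\sim y$ we have $|\rho(x,z)-\rho(x,y)|\le1/n\le\rho(x,y)$, and so $|\psi(z)-\psi(y)|\le C\rho(x,y)^{2\ga-1}/n$. Use \eqref{eq:identity} with $\varphi=\psi$, the bound $2v_t(y)v_t(z)\le v_t(y)^2+v_t(z)^2$, and H\"older's inequality:
\begin{align*}
 \Psi_x'=-2\cE(\psi^2v_t,v_t)
 &\le\sum_yv_t(y)^2\sum_{z\sim y}\bom(y,z)\big(\psi(z)-\psi(y)\big)^2\\
 &\le C\ip{\rho(x,\cdot)^{4\ga-2}}{v_t^2}
 \;\le\; C\,\Psi_x^{1-1/(2\ga)}\,\Phi_x^{1/(2\ga)} .
\end{align*}
By \eqref{eq:Phi} this gives $(\Psi_x^{1/(2\ga)})'\le C(\La/\tau)^{1/2}$. Also $\Psi_x(0)=n^{-4\ga}\Phi_x(0)\le C(\La n^{-2})^\ga$. Integrating, we obtain
\begin{equation}\label{eq:Psi}
 \Psi_x(t)\le C(\La\tau)^\ga .
\end{equation}

Finally, apply the Cauchy--Schwarz inequality to $g_{2t}(x,y)=\ip{g_t(x,\cdot)}{g_t(y,\cdot)}$. With \eqref{eq:Phi} it gives $g_{2t}(x,y)\le C(\La/t)^\ga$. With $\rho(x,y)\le\rho(x,z)+\rho(y,z)$, \eqref{eq:Phi} and \eqref{eq:Psi} it gives
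\[
 \rho(x,y)^{2\ga}g_{2t}(x,y)
 \le4^\ga\Big(\sqrt{\Psi_x(t)\Phi_y(t)}+\sqrt{\Phi_x(t)\Psi_y(t)}\Big)\le C\La^\ga .\qedhere
\]
\end{proof}

If $x\in B_j$ and $y\in\partial B_{j+1}$, then $\rho(x,y)>1/8$. So we can fix $K=C\La^\ga\ge1$ such that, for all $t>0$,
\begin{equation}\label{eq:K}
 g_t\le Kt^{-\ga}\ \text{ everywhere},\qquad
 g_t\le K\ \text{ on }B_j\times\partial B_{j+1}\quad(j=0,1).
\end{equation}

\subsection{Lower bounds}
We first show that little mass leaves $B_3$ in a short time.

\begin{lemma}\label{lem:mass}
For $x\in B_1$ and $t\ge0$ we have $P_t\one_{B_3}(x)\ge1-64Kt$.
\end{lemma}

\begin{proof}
Let $h$ minimise $\cE$ among the functions equal to $1$ on $B_2$ and to $0$ outside $B_3$. By truncation we may take $0\le h\le1$. Then $Ah=0$ on $B_3\setminus B_2$ and $Ah\ge0$ outside $B_3$. The function $f=-\one_{B_2}Ah$ is non-negative and supported on $\partial B_2$, and
\[
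 \|f\|_1=-\ip{h}{Ah}=\cE(h)\le\cE(\eta_2)\le64 .
\]
Apply \eqref{eq:duhamel} to $v_t\equiv h$, and use $-Ah\le f$ and \eqref{eq:K}:
\[
 1=h(x)\le P_th(x)+\int_0^tP_sf(x)\,\md s\le P_t\one_{B_3}(x)+64Kt .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:lower}
Let $\kappa=1+2\ga+2p_*\ga(\ga+1)$. For $x,y\in B_1$ and $t\in[\frac14,1]$,
\[
 g_t(x,y)\ge\exp(-C\La^\kappa).
\]
\end{prop}

\begin{proof}
Put $N=\lceil128K\rceil$, $T=t/N$ and $H=K(12N)^\ga$. We first bound $\delta=g_T(x,y)$ from below. Write $\ell=\log(1/(20\delta))$. We claim that
\begin{equation}\label{eq:claim}
 \ell\le C\La NH^{2p_*},
\end{equation}
and in proving this we may assume $\ell\ge1$. For $s\in[T/3,2T/3]$ set
\[
 f_s=g_{T-s}(x,\cdot),\qquad v_s=g_s(y,\cdot),\qquad w_s=\log(1+v_s/\delta).
\]
Let $F$ be the set of edges with both ends in $B_3$.

\smallskip
\emph{Step 1: The energy of $w_s$ is large.}
Both $s$ and $T-s$ lie in $[1/(12N),1/N]$. By \eqref{eq:K} and Lemma~\ref{lem:mass}, the functions $f_s$ and $v_s$ are bounded by $H$, and each has mass at least $1/2$ in $B_3$. Moreover $\ip{f_s}{v_s}=\delta$. The sets
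\[
 S_+=\{z\in B_3:v_s(z)>1/4\},\qquad S_-=\{z\in B_3:v_s(z)\le4\delta\}
\]
therefore satisfy
\begin{align*}
 \tfrac12&\le\ip{v_s}{\one_{B_3}}\le H\,m(S_+)+\tfrac14,\\
 \tfrac12&\le\ip{f_s}{\one_{B_3}}\le H\,m(S_-)+\frac{\ip{f_s}{v_s}}{4\delta}=H\,m(S_-)+\tfrac14 .
\end{align*}
By \eqref{eq:measures}, $|S_\pm|\ge(4H)^{-p_*}|B|$. Now $w_s\le\log5$ on $S_-$ and $w_s>\ell+\log5$ on $S_+$. For every $\lambda$ between these two values, the set $B_3\cap\{w_s>\lambda\}$ contains $S_+$ and misses $S_-$. Lemma~\ref{lem:iso}(i) gives
\[
 \sum_{e\in F}|\nabla w_s(e)|=\int_0^\infty N_{B_3}\big(B_3\cap\{w_s>\lambda\}\big)\,\md\lambda
 \ge\frac{c\,\ell\,|B|}{nH^{p_*}} .
\]
By \eqref{eq:holder} with $\alpha=1$,
\begin{equation}\label{eq:large}
 \cE_F(w_s)\ge\frac{c\,\ell^2}{\La H^{2p_*}} .
\end{equation}

\smallskip
\emph{Step 2: Its time integral is small.}
Let $\eta=\eta_3$ and $U=\delta+v_s$, so that $\partial_sw_s=AU/U$ on $B$. Apply \eqref{eq:identity} with $f=U$ and $\varphi=\eta/U$, and keep only the edges of $F$, where $\eta=1$. Since $(\xi-\zeta)^2/(\xi\zeta)\ge(\log\xi-\log\zeta)^2$ for $\xi,\zeta>0$,
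\[
 \frac{\md}{\md s}\ip{\eta^2}{w_s}=-\cE(\eta^2/U,U)
 \ge\sum_{e\in F}\bom(e)\frac{(\nabla U(e))^2}{U(e^+)U(e^-)}-\cE(\eta)
 \ge\cE_F(w_s)-64 .
\]
From $0\le w_s\le\log(1+1/\delta)+v_s$ we get $0\le\ip{\eta^2}{w_s}\le\log(1+1/\delta)+1\le6\ell$. Hence
\[
 \int_{T/3}^{2T/3}\cE_F(w_s)\,\md s\le6\ell+\tfrac{64}3T\le C\ell .
\]
Together with \eqref{eq:large} and $T\ge1/(4N)$, this proves \eqref{eq:claim}.

\smallskip
\emph{Step 3: From time $T$ to time $t=NT$.}
The bound \eqref{eq:claim} holds for all $x,y\in B_1$, and $m(B_1)\ge c/\La$ by \eqref{eq:measures}. The semigroup property gives
\[
 g_t(x,y)\ge\Big(\min_{B_1\times B_1}g_T\Big)^Nm(B_1)^{N-1}\ge\exp\big(-C\La N^2H^{2p_*}\big).
\]
It remains to insert $N\le C\La^\ga$ and $H\le C\La^{\ga(\ga+1)}$.
\end{proof}

\section{From heat kernel bounds to the Harnack inequalities}\label{sec:harnack}

\begin{proof}[Proof of Theorem~\ref{thm:PHI}]
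After shifting time and dividing it by $n^2$, we have $\partial_tu=Au$ on $[0,1]\times B$. Define $v$ as follows. Put $v=u$ on $B_1$ and $v=0$ outside $B$. On $D=B\setminus B_1$ let $v$ solve the finite linear system $\partial_tv=Av$ with initial value $0$.

The difference $u-v$ solves the same system on $D$. It is non-negative at time $0$, and at all times at the vertices adjacent to $D$ from outside. These outer values act as a non-negative source in \eqref{eq:duhamel} with $D$ in place of $B$. Hence $u\ge v$.

Consider $f=\partial_tv-Av$ on $B$. It vanishes on $D$. At $y\in B_1$ we have $u=v$, so
\[
 f_s(y)=A(u_s-v_s)(y)=\frac1{m(y)}\sum_{z\sim y,\;z\notin B_1}\bom(y,z)\big(u_s(z)-v_s(z)\big).
\]
Thus $f_s$ is non-negative and supported on $\partial B_1$. By \eqref{eq:duhamel}, for $x\in B_0$,
\begin{equation}\label{eq:balayage}
 u_t(x)=\ip{g_t(x,\cdot)}{u_0\one_{B_1}}+\int_0^t\ip{g_{t-s}(x,\cdot)}{f_s}\,\md s .
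\end{equation}
Set
\[
 M=\|u_0\one_{B_1}\|_1+\int_0^{1/2}\|f_s\|_1\,\md s .
\]
If $t\in[\frac14,\frac12]$, then \eqref{eq:balayage} and \eqref{eq:K} give $u_t(x)\le4^\ga KM$. If $t\in[\frac34,1]$, we discard the part $s>\frac12$ of the integral in \eqref{eq:balayage}. What remains involves $g$ only on $B_1\times B_1$ and at times in $[\frac14,1]$, so Proposition~\ref{prop:lower} gives $u_t(x)\ge\exp(-C\La^\kappa)M$. Since $4^\ga K\le\exp(C\La^\kappa)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EHI}]
A harmonic function is a caloric function that does not depend on time, so Theorem~\ref{thm:PHI} applies.
\end{proof}

\section{Local limit theorem}\label{sec:llt}

We deduce Theorem~\ref{thm:llt} from the PHI by the method of \cite{BH09} and \cite{CH08}, and include the details.

\begin{proof}[Proof of Theorem~\ref{thm:llt}]
The inequality in Assumption~\ref{ass:env} is strict, so we may take $p$ and $q$ finite. Let $f$ be one of $\mu$, $\mu^p$, $\nu^q$. By the spatial ergodic theorem \cite[Chapter~6, Theorem~2.8]{Kr85}, almost surely
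\[
 n^{-d}\sum_{z\in nW\cap\bbZ^d}f(z)\longrightarrow\mathbb E[f(0)]\vol(W)
\]
for all boxes $W$ with rational corners. Fix an $\om$ for which this and Theorem~\ref{thm:ip} hold. For $x\in\bbR^d$ and $r>0$ write $B^n_r=B(\lfloor nx\rfloor,rn)$ and $D_r=\{y\in\bbR^d:|y-x|_1\le r\}$. Since $f\ge0$, approximation by finite unions of boxes gives
\begin{equation}\label{eq:ergodic}
 n^{-d}\sum_{z\in B^n_r}f(z)\longrightarrow\mathbb E[f(0)]\vol(D_r).
\end{equation}
In particular $\La(\lfloor nx\rfloor,rn)$ has a finite limit that does not depend on $x$ or $r$. By Remark~\ref{rem:Zd} and Theorem~\ref{thm:PHI}, there is $C_*>1$ such that, for each $x$ and $r$, the PHI holds on $B^n_r$ with constant $C_*$ for all large $n$.

Put $\phi_n(t,z)=n^dq^\om_{n^2t}(0,z)$. This function is non-negative, and it is caloric up to the time change by $n^2$. By compactness it suffices to show that
\[
 \phi_n(t_n,\lfloor nx_n\rfloor)\longrightarrow a\,k_t(x)\qquad\text{whenever }(t_n,x_n)\to(t,x),\ t>0 .
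\]
Fix an integer $J\ge1$ and set
\[
 r_j=4^{-j}\sqrt t/2,\qquad s=t+r_J^2/2,\qquad Q_j=[s-r_j^2,s]\times B^n_{r_j}\qquad(0\le j\le J).
\]
Below, $n$ is large in terms of $J$.

The set $Q_0$ is the box $Q_-$ of the cylinder $[s-t/2,s+t/2]\times B^n_{\sqrt t}$. The PHI and $\sum_z\phi_n(s+t/2,z)\mu(z)=n^d$ give
\[
 \max_{Q_0}\phi_n\le C_*\min_{B^n_{r_0}}\phi_n(s+t/2,\cdot)\le\frac{C_*n^d}{\mu(B^n_{r_0})}.
\]
By \eqref{eq:ergodic} the right-hand side converges to a number $M_0$ that does not depend on $J$.

Next apply the PHI to $\phi_n-\min_{Q_j}\phi_n$ and to $\max_{Q_j}\phi_n-\phi_n$ on the cylinder $[s-r_j^2/4,s]\times B^n_{r_j/2}$, whose box $Q_+$ is $Q_{j+1}$. Evaluate both functions at one point of $Q_-$ and add the two inequalities. This gives $\osc_{Q_{j+1}}\phi_n\le(1-1/C_*)\osc_{Q_j}\phi_n$, where $\osc=\max-\min$. Hence
\[
 \limsup_{n\to\infty}\ \osc_{Q_J}\phi_n\le M_0(1-1/C_*)^J .
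\]

By Theorem~\ref{thm:ip} and \eqref{eq:ergodic}, the $\mu$-average of $\phi_n(t,\cdot)$ over $B^n_{r_J}$ satisfies
\[
 \frac{n^d\,\mathrm P^\om_0[Y_{n^2t}\in B^n_{r_J}]}{\mu(B^n_{r_J})}
 \longrightarrow\frac{a}{\vol(D_{r_J})}\int_{D_{r_J}}k_t(y)\,\md y .
\]
For large $n$ the box $Q_J$ contains both $\{t\}\times B^n_{r_J}$ and $(t_n,\lfloor nx_n\rfloor)$. Therefore
\[
 \limsup_{n\to\infty}\big|\phi_n(t_n,\lfloor nx_n\rfloor)-a\,k_t(x)\big|
 \le M_0(1-1/C_*)^J+a\osc_{D_{r_J}}k_t ,
\]
and the right-hand side tends to $0$ as $J\to\infty$.
\end{proof}

\end{document}
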